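\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\Ot}{\Omega^{\theta}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Wo}{\mathring{W}_2^1}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dvr}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\capa}{cap}
\allowdisplaybreaks

\begin{document}

\title{Operator estimates for arbitrarily perforated domains:\\ exact convergence rates}
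\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{quote}
\noindent{\bf Abstract.} We study a self-adjoint second order elliptic equation in a domain from which a closed set is removed. The cavities with the Dirichlet condition are completely arbitrary. Cavities with the Neumann or Robin condition are admitted under the usual extension property. The resolvent is compared with that of a problem in the non-perforated domain with an additional potential, which may be concentrated on a surface. We prove that the $L_2$-operator norm of the difference is equivalent to a Sobolev multiplier norm of a single function, the relative error for the right hand side $f\equiv1$. This estimate is order sharp for each individual perforation. For the Dirichlet Laplacian we deduce a necessary and sufficient condition for any prescribed convergence rate and a capacitary formula for the rate at which arbitrary cavities disappear. We also find the exact orders of convergence for separated non-periodic cavities and for independent random cavities in all dimensions $d\ge3$.

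\medskip
\noindent{\bf Keywords:} perforated domain, operator estimates, strange term, torsion function, Sobolev multiplier, capacity

\medskip
\noindent{\bf Mathematics Subject Classification:} 35B27, 35J25, 31B15, 47A55
\end{quote}}

\section{Introduction}

Under homogenization, a fine perforation may disappear, may force the solution to vanish, or may leave an additional potential, known as the strange term. These effects were found in the classical works \cite{MK}, \cite{Kac}, \cite{RT}, \cite{CM}. The theory of operator estimates asks how large the difference between the perturbed and homogenized resolvents is in the operator norm.

The known answers are upper bounds for particular geometries. Periodic Neumann cavities of size comparable with the period $\e$ were treated in \cite{Zhi}, \cite{Sus}. In the regime of the strange term, the norm resolvent convergence for periodic balls was proved in \cite{CDR}. Rates were obtained in \cite{KPo} for identical Dirichlet cavities, one in each cell of a lattice, and in \cite{KPl} for Robin balls. The rate in \cite{KPo} is $\e$ for $d=3$ and is worse in the other dimensions. Unbounded limiting potentials were considered in \cite{Ish}, obstacles on manifolds in \cite{AP}, and a perforation along a curve in \cite{BCD}.

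Our starting point is the paper \cite{B1} by Borisov on the disappearance of cavities, together with its companions \cite{BK} on the vanishing limit and \cite{B2} on the strange term. These papers aim at order sharp operator estimates under minimal assumptions on the perforation. They need no periodicity, but the cavities have comparable sizes and regular boundaries and are separated by distances at least of order $\e$. Sharpness there means that a term of an estimate is attained on some example. For the $L_2$-estimates even this was left open in \cite{B1} and, for a part of the terms, in \cite{B2}.

For arbitrary Dirichlet cavities there is a complete qualitative theory. In a bounded domain all possible limits are described by measures \cite{DM}, and the convergence for $f\equiv 1$, that is, the convergence of the torsion functions, implies the convergence for all right hand sides \cite{DG}. Less is known about rates in this generality. For two nested sets of finite measure, the distance between the resolvents is bounded by a power of the distance between the torsion functions \cite{Buc}. When the limit vanishes, Sato \cite{Sat} recently obtained error estimates in terms of the torsional rigidity for arbitrary open subsets of a bounded set. For random cavities, Gaussian fluctuations of the resolvent in dimension three were found in \cite{FOT}, convergence rates for a fixed right hand side in \cite{Giu} (see also \cite{HJ}), and fluctuations of eigenvalues were studied in \cite{BF}.

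In this paper we determine the norm of the resolvent difference, up to a constant factor, for an arbitrary perforation. It is equivalent to the norm of the relative difference of two torsion functions in the space of multipliers from $W_2^2$ into $L_2$. The Dirichlet cavities may have any sizes and shapes and may overlap, form clusters or touch the outer boundary. Neumann and Robin cavities may be present at the same time. The disappearance of cavities, the strange term and the perforation along a surface are covered by one statement. We are not aware of earlier two-sided estimates of this kind. We then turn this theorem into explicit formulas for the rate.

The upper bound uses the quotient of torsion functions as a corrector, an idea that goes back to \cite{CM}, \cite{DG}. The main difficulty is the lower bound, since the remainder in the resulting expansion of the resolvent can be as large as its leading term. We first bound the remainder by the norm of the resolvent difference itself. This is done by a harmonic approximation on all scales, in the manner of Campanato's method. We then isolate the leading term by an inequality for the anticommutator of a multiplication operator and a resolvent, Lemma~\ref{lm:anti}. This step is close in spirit to the characterization of form bounded potentials by Maz'ya and Verbitsky \cite{MV2}, but the proof is different.

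\section{Problem and main results}

Let $\Om\subseteq\R^d$, $d\ge2$, be a domain, bounded or not, whose boundary is either empty or uniformly of class $C^2$. We let $\vr(x):=\min\{1,\dist(x,\partial\Om)\}$ and write $B_r(x)$ for the open ball of radius $r$ centered at $x$. All functions are real, and functions on $\Om$ are extended by zero unless stated otherwise. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L_2(\Om)$, and the former also denotes the operator norm in this space. By $\Wo(\Om)$ we denote the closure of $C_0^\infty(\Om)$ in $W_2^1(\Om)$. Let $A=A(x)$ be a symmetric uniformly positive definite matrix with entries in $W_\infty^1(\Om)$.

A perforation is a pair $(\theta,\mu)$. Here $\theta$ is a relatively closed subset of $\Om$, and $\mu$ is a Borel measure on $\Om$ with values in $[0,+\infty]$ which vanishes on the sets of zero capacity. We let $\Ot:=\Om\setminus\theta$ and
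\begin{equation*}
\hf(u,v):=\int_{\Ot}(A\nabla u\cdot\nabla v+uv)\,dx+\int_\Om uv\,d\mu,\qquad u,v\in\fV:=\Wo(\Om)\cap L_2(\mu),
\end{equation*}
where quasi-continuous representatives are used. We write $\hf[u]:=\hf(u,u)$.

The measure $\mu$ encodes the boundary conditions, as in \cite{DM}. The Dirichlet condition on a closed set $\theta_D\subseteq\theta$ corresponds to a measure which is infinite on each subset of $\theta_D$ of positive capacity. The Robin condition $\nu\cdot A\nabla u+bu=0$ with $b\ge0$ on the boundary of a cavity corresponds to the measure $b\,ds$ on this boundary. Our only assumption on the perforation is the following.

\begin{enumerate}
\item[A1.] There is a constant $c_0$ such that for each $v\in\fV$ there exists $\tilde v\in\fV$ with $\hf[v-\tilde v]=0$ and $\|\tilde v\|_{W_2^1(\Om)}^2\le c_0\hf[v]$.
\end{enumerate}

For the Dirichlet condition on an arbitrary set $\theta$ it holds with $\tilde v=v$, and $c_0$ depends only on $A$. We identify two elements of $\fV$ if $\hf$ vanishes on their difference. By A1, $\fV$ then becomes a Hilbert space with the scalar product $\hf$. The perturbed problem is to find $u\in\fV$ such that
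\begin{equation}\label{pert}
\hf(u,v)=\int_{\Ot}fv\,dx\quad\text{for all } v\in\fV,
\end{equation}
where $f\in L_2(\Om)$. We let $Rf:=u$ in $\Ot$ and $Rf:=0$ in $\theta$. The operator $R$ is bounded and self-adjoint in $L_2(\Om)$.

The homogenized problem is
\begin{equation}\label{hom}
-\dvr A\nabla u+u+Vu=f\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om.
\end{equation}
\begin{enumerate}
\item[A2.] $V$ is a nonnegative measure on $\Om$ such that $r^{1-d}V(B_r(x)\cap\Om)$ is bounded uniformly in $x$ and $r\le1$. In a layer $\{\vr<\tau_0\}$, $0<\tau_0<1$, it has a bounded density.
\end{enumerate}
This admits $V=0$, all nonnegative bounded potentials, and nonnegative delta potentials with bounded coefficients on compact Lipschitz hypersurfaces in $\Om$. We denote by $\hf_0$ the form of problem (\ref{hom}) on $\Wo(\Om)$, by $H_0$ the associated operator and by $\fD$ its domain, and we let $R_0:=H_0^{-1}$. The quantity to be found is
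\begin{equation*}
\delta:=\|R-R_0\|.
\end{equation*}

Both $R$ and $R_0$ preserve the inequalities $0\le f\le1$. Hence we can define the torsion functions of the two problems as monotone limits, and then their relative difference:
\begin{equation*}
w:=\lim_{j\to\infty}R\one_{B_j(0)},\qquad \vp:=\lim_{j\to\infty}R_0\one_{B_j(0)},\qquad z:=1-\frac{w}{\vp}.
\end{equation*}
Here $0\le w\le1$, $0<\vp\le1$, and $z=1$ in $\theta$. The multiplier norm of a function $\zeta$ is
\begin{equation*}
\|\zeta\|_{\fM}:=\sup\big\{\|\zeta u\|:\ u\in W_2^2(\Om)\cap\Wo(\Om),\ \|u\|_{W_2^2(\Om)}\le1\big\}.
\end{equation*}
We write $X\asymp Y$ for $C^{-1}Y\le X\le CY$.

\begin{theorem}\label{th1}
Under Assumptions A1 and A2,
\begin{equation}\label{main}
\|R-R_0\|\asymp\|z\|_{\fM},
\end{equation}
and for all $f\in L_2(\Om)$
\begin{equation}\label{energy}
\|Rf-(1-z)R_0f\|_{W_2^1(\Ot)}\le C\|z\|_{\fM}^{\frac12}\|f\|.
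\end{equation}
Moreover, for each $q>d$,
\begin{equation}\label{Lq}
C^{-1}\sup_{x}\|w-\vp\|_{L_2(B_1(x))}\le\|R-R_0\|\le C_q\sup_{x}\|w-\vp\|_{L_q(B_1(x))}.
\end{equation}
If $\Om=\R^2$ or $\Om=\R^3$, one can take $q=2$. The constants depend on the perforation only through $c_0$.
\end{theorem}

The remaining results express $\delta$ in terms of capacities. They concern the classical setting:
\begin{enumerate}
\item[A3.] $\Om=\R^d$, $A$ is the identity matrix, $0\le V\in L_\infty(\R^d)$, and the Dirichlet condition is imposed on $\theta$, so that $\fV=\Wo(\Ot)$ and $\hf[u]=\|\nabla u\|^2+\|u\|^2$.
\end{enumerate}
For $0<\ell\le1$ let $p_\ell$ be the equilibrium potential of $\theta$ for the operator $-\Delta+\ell^{-2}$, that is, the bounded generalized solution of
\begin{equation*}
(-\Delta+\ell^{-2})p_\ell=0\quad\text{in }\Ot,\qquad p_\ell=1\quad\text{on }\theta.
\end{equation*}
The function $V_\ell:=\ell^{-2}p_\ell$ is the equilibrium measure of $\theta$ averaged over distances of order $\ell$. We call it the capacity density on the scale $\ell$. For a distribution $\xi$, a compact set $K$ and $j=1,2$ we let
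\begin{gather*}
\|\xi\|_{\fN}:=\sup_{u,v\in C_0^\infty(\R^d)}\frac{|\langle\xi,uv\rangle|}{\|u\|_{W_2^2(\R^d)}\|v\|_{W_2^2(\R^d)}},\\
\capa_jK:=\inf\big\{\|u\|_{W_2^j(\R^d)}^2:\ u\in C_0^\infty(\R^d),\ u\ge1\text{ on }K\big\}.
\end{gather*}
For $d\ge3$, $\capa K$ is the Newtonian capacity, defined in the same way by means of $\|\nabla u\|^2$.

\begin{theorem}\label{th2}
Let A3 hold, let $\theta$ be an arbitrary closed set and let $0<\ell\le1$. Then
\begin{equation}\label{dens1}
\|V_\ell\|_{\fM}\le C(1+\ell^{-2}\delta).
\end{equation}
If $\|V_\ell\|_{\fM}\le b$, then, with constants depending also on $b$,
\begin{equation}\label{dens2}
\delta+\ell^2\asymp\|V_\ell-V\|_{\fN}+\ell^2.
\end{equation}
Hence, for any family of closed sets $\theta$ and scales $\ell$,
\begin{equation}\label{crit}
\delta=O(\ell^2)\quad\text{if and only if}\quad \|V_\ell\|_{\fM}=O(1)\ \text{ and }\ \|V_\ell-V\|_{\fN}=O(\ell^2).
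\end{equation}
If $V=0$, then, with the convention $0/0=0$,
\begin{equation}\label{disap}
\delta\asymp\sup\Big\{\frac{\capa_1K}{\capa_2K}:\ K\subseteq\theta\text{ is compact}\Big\}.
\end{equation}
The constants are independent of $\theta$ and $\ell$.
\end{theorem}

The next theorem deals with separated cavities of the critical size.

\begin{theorem}\label{th3}
Let A3 hold, $d\ge3$ and $V\not\equiv0$. Let $\theta$ be a union of arbitrary compact sets $\omega_k\subseteq\overline{B_a(x_k)}$, where $|x_k-x_j|\ge2\e$ for $k\ne j$, $a=a_0\e^{\frac d{d-2}}$, and $a_0>0$ is fixed. Denote
\begin{equation*}
\beta_\e:=\sum_k\frac{\capa\omega_k}{\mes B_\e(x_k)}\one_{B_\e(x_k)},\qquad
\sigma(\e):=\begin{cases}\e^2,&d=3,\\ \e^2|\ln\e|^{\frac12},&d=4,\\ \e^{\frac d{d-2}},&d\ge5.\end{cases}
\end{equation*}
Then for all sufficiently small $\e$
\begin{equation}\label{sep}
\delta\asymp\sigma(\e)+\|\beta_\e-V\|_{\fN},
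\end{equation}
with constants depending only on $d$, $a_0$ and $V$.
\end{theorem}

In the last theorem the cavities are random and may overlap.

\begin{theorem}\label{th4}
Let $d\ge3$, let $\omega\subseteq\overline{B_1(0)}$ be a compact set with $\capa\omega>0$, and let $x_1,\dots,x_n$ be independent random points with a common bounded density $\varsigma$. Let A3 hold with
\begin{equation*}
\theta=\bigcup_{k=1}^n\big(x_k+n^{-\frac1{d-2}}\omega\big),\qquad V=\varsigma\capa\omega,\qquad\text{and denote}\quad
\sigma_n:=\begin{cases}n^{-\frac12},&d=3,\\ n^{-\frac12}(\ln n)^{\frac12},&d=4,\\ n^{-\frac1{d-2}},&d\ge5.\end{cases}
\end{equation*}
Then for each $\kappa>0$ there is $C_\kappa$ such that, for all sufficiently large $n$, the inequalities $C_\kappa^{-1}\sigma_n\le\delta\le C_\kappa\sigma_n$ hold with probability at least $1-\kappa$.
\end{theorem}

We add some comments on these statements. Theorem~\ref{th1} contains no small parameter and assumes no relation between the perforation and $V$. It reduces an estimate uniform in $f\in L_2(\Om)$ to the single right hand side $f\equiv1$ with no loss in the rate. In $\R^2$ and $\R^3$ the operator norm is simply equivalent to the locally uniform $L_2$-error for this right hand side. Since $|w-\vp|\le1$, inequalities (\ref{Lq}) also give a criterion valid in unbounded domains. A family of perforations with bounded $c_0$ converges to (\ref{hom}) in the norm resolvent sense if and only if $\sup_x\|w-\vp\|_{L_2(B_1(x))}\to0$.

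Assumption A1 restricts only the Neumann and Robin cavities. It holds if they are disjoint from the Dirichlet ones, have Lipschitz boundaries and admit a bounded extension operator in $W_2^1$, which is the standard hypothesis for such cavities \cite{MK}. The dependence on $c_0$ cannot be removed. Indeed, let $\Om=\R^d$, $\mu=V=0$, and let $\theta$ be a plate of fixed diameter and vanishing thickness. Then $z=\one_\theta$ tends to zero in $\fM$, while the limiting problem has a Neumann crack.

Formula (\ref{disap}) says precisely when and how fast arbitrary Dirichlet cavities disappear. Criterion (\ref{crit}) is a quantitative form of the Marchenko--Khruslov condition on the local density of capacity \cite{MK}.

In the setting of Theorem~\ref{th3}, and for regular cavities, the $L_2$-estimate of \cite{B2} has the form $\delta\le C(\e+\|\beta_\e-V\|_*)$. Here $\|\cdot\|_*$ is the norm of multipliers from $W_2^2$ into $W_2^{-1}$, which is stronger than the norm of $\fN$. The sharpness of the term $\e$ was posed there as an open question. For the Dirichlet Laplacian in $\R^d$, $d\ge3$, formula (\ref{sep}) replaces it by $\sigma(\e)=o(\e)$ and gives the exact order for each configuration. In Theorem~\ref{th4} the order for $d=3$ agrees with the size of the fluctuations in \cite{FOT}, while for $d\ge4$ the operator norm is larger than $n^{-1/2}$.

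In contrast to \cite{B1}, our equations are scalar, linear and self-adjoint, because the proofs use positivity and quadratic forms. We also note that $\delta$ compares the solutions in the whole of $\Om$, the perturbed one being extended by zero. Thus $\delta$ is not small for cavities occupying a fixed fraction of the volume, and that regime is not our subject.

\section{Operator estimates}

In this section we prove the upper bound in (\ref{main}) and estimate (\ref{energy}). By $C$ and $c$ we denote positive constants which may depend on $\Om$, $A$, $V$ and $c_0$. We use the standard local theory of elliptic equations \cite{GT}, \cite{LU}. By A2 and \cite[Sect.~1.4]{Maz}, $\int|v|\,dV\le C\|v\|_{W_1^1(\R^d)}$. In particular, $\hf_0[v]\asymp\|v\|_{W_2^1(\Om)}^2$.

\begin{lemma}\label{lm:w}
For each $\eta\in W_2^1(\Om)$ there is an element of $\fV$, equal to $\eta w$ in $\Ot$ and denoted by $\eta w$, such that
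\begin{align}
\hf[\eta w]&=\int_\Om\big(w\eta^2+w^2A\nabla\eta\cdot\nabla\eta\big)\,dx,\label{id1}\\
\hf(\eta w,v)&=\int_{\Ot}\big(\eta v+A\nabla\eta\cdot(w\nabla v-v\nabla w)\big)\,dx,\qquad v\in\fV.\label{id2}
\end{align}
The same holds with $w$, $\hf$, $\fV$, $\Ot$ replaced by $\vp$, $\hf_0$, $\Wo(\Om)$, $\Om$.
\end{lemma}

\begin{proof}
Let $w_j\in\fV$, $0\le w_j\le1$, solve (\ref{pert}) with $f=\one_{B_j(0)}$. For $\eta\in C_0^\infty(\R^d)$ and large $j$, the test functions $\eta^2w_j$ and $\eta v$ give (\ref{id1}), (\ref{id2}) with $w_j$ in place of $w$. In the same way,
\begin{equation*}
\hf[\eta(w_i-w_j)]=\int_{\Ot}(w_i-w_j)^2A\nabla\eta\cdot\nabla\eta\,dx\to0,\qquad i,j\to\infty,
\end{equation*}
so we can pass to the limit. By (\ref{id1}), the linear map $\eta\mapsto\eta w$ extends by continuity to $W_2^1(\Om)$. Taking $\eta=v$, we see that $v\nabla w\in L_2(\Ot)$, and hence (\ref{id2}) extends as well. The last statement is the case $\theta=\emptyset$, $\mu=V$.
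\end{proof}

For $\eta\in C_0^\infty(\R^d)$ and $u\in\fD$ we have $\eta u\in\fD$ and
\begin{equation}\label{comm}
H_0(\eta u)=\eta H_0u-2A\nabla\eta\cdot\nabla u-u\dvr A\nabla\eta.
\end{equation}
We call $y\in L_2(B_r(x)\cap\Om)$ a \emph{local solution in $B_r(x)$} if $\eta y\in\Wo(\Om)$ for all $\eta\in C_0^\infty(B_r(x))$ and $y$ is a weak solution of the equation in (\ref{hom}) with $f=0$ in $B_r(x)\cap\Om$. For $x\in\Om$ we denote
\begin{equation*}
m(x,r):=r^{\frac d2}(\vr(x)+r).
\end{equation*}

\begin{lemma}\label{lm:hom}
{\rm(i)} We have $\vp\asymp\vr$ and
\begin{equation}\label{hardy}
\big\|(1+|\nabla\vp|)\vp^{-1}\psi\big\|\le C\|\psi\|_{W_2^1(\Om)},\qquad\psi\in\Wo(\Om).
\end{equation}
{\rm(ii)} Let $u=R_0f$, $U:=u/\vp$, $Y:=A\nabla U$. Then the components of $\vp Y$ belong to $\Wo(\Om)$ and
\begin{gather}
f=U-2\nabla\vp\cdot Y-\vp\dvr Y,\label{eqU}\\
\|U\|_{W_2^1(\Om)}+\|\vp Y\|_{W_2^1(\Om)}+\|\nabla\vp\cdot Y\|+\|\vp\dvr Y\|\le C\|f\|.\label{regU}
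\end{gather}
{\rm(iii)} For each measurable $\zeta$ we have $\|\zeta R_0\|\asymp\|\zeta\|_{\fM}$.

\noindent{\rm(iv)} If $y$ is a local solution in $B_r(x)$, $x\in\Om$, and $0<s\le r\le1$, then
\begin{equation}\label{loc}
m(x,s)^{-1}\|y\|_{L_2(B_s(x))}\le Cm(x,r)^{-1}\|y\|_{L_2(B_r(x))}.
\end{equation}
\end{lemma}

\begin{proof}
All local estimates below are uniform with respect to the position of the ball.

(i) Being a functional on $W_1^1$, the measure $V$ has the form $V_0+\dvr F$ with bounded $V_0$, $F$, and the same is true for $\vp V$. Thus $H_0$ is an operator in divergence form with bounded coefficients. The equation $-\dvr A\nabla\vp=1-\vp-\vp V$ shows that, for each $q<\infty$, $\vp$ is locally in $W_q^1$ inside $\Om$ and locally in $W_q^2$ up to the boundary in $\{\vr<\tau_0/2\}$. In particular, $\nabla\vp$ is bounded in this layer and $\vp\le C\vr$.

Let $r$ be fixed, $B_{4r}(x)\subset\Om$, and let $\eta\in C_0^\infty(B_r(x))$ be a standard cut-off function. By (\ref{id1}),
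\begin{equation*}
\int\eta\,dx=\hf_0(\vp,\eta)\le C\|\vp\|_{W_2^1(B_r(x))}\le C\|\vp\|_{L_1(B_{2r}(x))}^{\frac12}.
\end{equation*}
The weak Harnack inequality gives $\vp\ge c$ in $B_r(x)$. Hopf's barrier then gives $\vp\ge c\vr$ near the boundary. Estimate (\ref{hardy}) follows from the Hardy inequality near the boundary and from the Sobolev embedding away from it.

(ii) In the boundary layer $u$ is in $W_2^2$. In local coordinates in which $\Om$ is given by $y_d>0$ we have
\begin{equation*}
y_d^{-1}u(y)=\int_0^1(\partial_du)(y',ty_d)\,dt.
\end{equation*}
By the Minkowski inequality, $u/y_d\in W_2^1$. Similarly $\vp/y_d\in W_q^1$, and $\vp/y_d\ge c$. Hence $U$ and $\vp\nabla U=\nabla u-U\nabla\vp$ are in $W_2^1$ near the boundary. The latter field has zero trace since $\vr^{-1}\vp\nabla U\in L_2$.

Away from the boundary $U$ is in $W_2^1$ and solves $-\dvr(\vp^2A\nabla U)+\vp U=\vp f$. The leading coefficients are in $W_q^1$ with $q>d$, so $U$ is in $W_2^2$ there \cite[Ch.~III]{LU}. Summing the local estimates, we bound the first two terms in (\ref{regU}). The third one is bounded by (\ref{hardy}) with $\psi=\vp Y$. Identity (\ref{eqU}) follows from (\ref{id2}) for $\vp$ with $\eta=U$, and it bounds the last term.

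(iii) The function $|R_0f|$ does not exceed the solution of (\ref{hom}) with $V=0$ and the right hand side $|f|$, and this solution is in $W_2^2(\Om)$. This gives $\|\zeta R_0\|\le C\|\zeta\|_{\fM}$. Conversely, let $u\in W_2^2(\Om)\cap\Wo(\Om)$, and let $\chi$ be a smooth cut-off function equal to $1$ for $\vr<\tau_0/4$ and to $0$ for $\vr>\tau_0/2$. The functions $u_1=\chi u$ and $u_2=\vp(1-\chi)u$ belong to $\fD$, the latter by (\ref{id2}). We have $\|H_0u_i\|\le C\|u\|_{W_2^2(\Om)}$ and $|u|\le|u_1|+C|u_2|$, which gives the opposite inequality.

(iv) We may assume $s\le r/2$. The local maximum estimate and the boundary Lipschitz estimate give, in $B_{r/2}(x)\cap\Om$,
\begin{equation*}
|y|\le Cr^{-\frac d2}\min\{1,\vr/r\}\|y\|_{L_2(B_r(x))}\le C\vr\,m(x,r)^{-1}\|y\|_{L_2(B_r(x))}.
\end{equation*}
It remains to note that $\|\vr\|_{L_2(B_s(x))}\le Cm(x,s)$.
\end{proof}

The remainders will be measured in the Morrey type norm
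\begin{equation*}
[\zeta]:=\sup_{x\in\Om,\ 0<r\le1}\frac{r^2}{m(x,r)}\|\zeta\vp\|_{L_2(B_r(x))}.
\end{equation*}
Since $|z\vp|\le1$, we have $[z]\le C$.

\begin{lemma}\label{lm:mor}
For each measurable function $\zeta$ we have $[\zeta]\le C\|\zeta R_0\|$ and
\begin{align}
\int_\Om|\zeta|\psi^2\,dx&\le C[\zeta]\,\|\psi\|_{W_2^1(\Om)}^2,&&\psi\in\Wo(\Om),\label{fp1}\\
\int_\Om|\zeta|\vp\psi^2\,dx&\le C[\zeta]\,\|\psi\|_{W_2^1(\Om)}^2,&&\psi\in W_2^1(\Om).\label{fp2}
\end{align}
For $x\in\Om$ and $r\le1$ we also have
\begin{equation}\label{meas}
\mes(\theta\cap B_r(x))\le Cr^d\big(r^{-2}[\one_\theta]\big)^{\frac23}.
\end{equation}
\end{lemma}

\begin{proof}
Identity (\ref{id1}) for $\vp$ with a cut-off function $\eta$ gives
\begin{equation}\label{gradphi}
\|\nabla\vp\|_{L_2(B_{2r}(x))}\le Cr^{-1}m(x,r).
\end{equation}
Let $\chi\in C_0^\infty(B_{2r}(x))$ be a standard cut-off function equal to $1$ in $B_r(x)$. Then $H_0(\chi\vp)=\chi-2A\nabla\chi\cdot\nabla\vp-\vp\dvr A\nabla\chi$, and the norm of this function is at most $Cr^{-2}m(x,r)$. Applying $\zeta R_0$ to it, we get the first statement.

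We use the following local form of the Fefferman--Phong inequality. If $\xi$ is supported in a ball $B$ of radius $s$ and $r^{2-d/2}\|\xi\|_{L_2(B_r(x))}\le b$ for all $x$ and all $r\le s$, then
\begin{equation*}
\int|\xi|\psi^2\,dx\le Cb\int|\nabla\psi|^2\,dx,\qquad \psi\in\Wo(B).
\end{equation*}
For $d\ge5$ see \cite{Fef}. For $d\le4$ this follows from the embedding $W_2^1\subset L_4$.

To prove (\ref{fp2}), we extend $\psi$ to an element of $W_2^1(\R^d)$, take a partition of unity $\sum\eta_k^2=1$ subordinate to balls $B^k$ of radius $1/2$, and apply this inequality to $\zeta\vp\one_{B^k}$ and $\eta_k\psi$. To prove (\ref{fp1}), we use instead a Whitney cover of $\Om$ by balls $B^k=B_{\vr(y_k)/4}(y_k)$. On such a ball $\vp\asymp\vr(y_k)$, so $\zeta\one_{B^k}$ satisfies the hypothesis with $b=C[\zeta]$. Since $\sum|\nabla\eta_k|^2\le C\vr^{-2}$, estimate (\ref{fp1}) follows from (\ref{hardy}).

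Finally, let $t>0$. The part of $B_r(x)\cap\Om$ where $\vr<t(\vr(x)+r)$ has measure at most $Ctr^d$. By the Chebyshev inequality, the rest of $\theta\cap B_r(x)$ has measure at most $Ct^{-2}r^d(r^{-2}[\one_\theta])^2$. Optimizing in $t$, we get (\ref{meas}).
\end{proof}

Till the end of this section $M$ is any positive number with $M\ge[z]$, and
\begin{equation*}
\Phi:=\vp+M^{\frac12}.
\end{equation*}
The constants do not depend on $M$. Neumann or Robin cavities close to $\partial\Om$ may make $z$ large, and the next lemma controls this effect.

\begin{lemma}\label{lm:sup}
We have $w\le C\Phi$ and
\begin{equation}\label{zpsi}
\|z\psi\|+\|\Phi\vp^{-1}\psi\|_{L_2(\theta)}\le CM^{\frac12}\|\psi\|_{W_2^1(\Om)},\qquad\psi\in\Wo(\Om).
\end{equation}
For $v\in\fV$, each of the functions $wv/\Phi$ and $\vp v/\Phi$ coincides in $\Ot$ with an element of $\Wo(\Om)$ whose norm is at most $C\hf[v]^{1/2}$.
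\end{lemma}

\begin{proof}
Let $r:=C_1M^{1/2}$ with a large constant $C_1$. If $r>1/2$, then $w\le1\le2C_1\Phi$. Let $r\le1/2$ and $x\in\Om$. Since $[\one_\theta]\le[z]\le M$, by (\ref{meas}) we can fix $C_1$ so that $\theta$ occupies at most a quarter of $B_{2r}(x)$. If $v\in\fV$ vanishes outside $B_r(x)$, then the function $\tilde v$ from A1 vanishes on at least half of $B_{2r}(x)$. The Sobolev--Poincar\'e inequality in this ball gives, for a fixed $q>2$,
\begin{equation*}
\Big(r^{-d}\int_{\Ot}|v|^q\,dx\Big)^{\frac2q}\le Cr^{2-d}\hf[v].
\end{equation*}
For the functions $w_j$ from the proof of Lemma~\ref{lm:w}, $t\ge0$ and $\eta\in C_0^\infty(B_r(x))$, the test function $\eta^2(w_j-t)_+$ gives
\begin{equation*}
\hf[\eta(w_j-t)_+]\le\int_{\Ot}\big(\eta^2(w_j-t)_++C|\nabla\eta|^2(w_j-t)_+^2\big)\,dx.
\end{equation*}
These two inequalities are all that De Giorgi's proof of local boundedness requires. Applying it to $w_j$ and letting $j\to\infty$, we obtain
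\begin{equation*}
w\le C\big(r^{-\frac d2}\|w\|_{L_2(B_r(x))}+r^2\big)\quad\text{in }B_{r/2}(x).
\end{equation*}
As $w=\vp-z\vp$, we have $\|w\|_{L_2(B_r(x))}\le(C+Mr^{-2})m(x,r)\le Cm(x,r)$. Hence $w\le C\Phi$.

It follows that $|z|\le C(1+M^{1/2}/\vp)$, and thus $z^2\le C(|z|+M\vp^{-2})$. In $\theta$ we have $\Phi/\vp=z+M^{1/2}/\vp$. Now (\ref{zpsi}) follows from (\ref{fp1}) and (\ref{hardy}).

For the last statement we may assume $v=\tilde v$. By (\ref{id1}) with $\eta=v/\Phi$, the bound $w\le C\Phi$ and (\ref{hardy}),
\begin{equation*}
\hf[wv/\Phi]\le C\int_\Om\big(|\nabla v|^2+(1+|\nabla\vp|^2)\vp^{-2}v^2\big)\,dx\le C\hf[v].
\end{equation*}
Also $\hf[\vp v/\Phi]\le C\hf[v]$, since $0\le\vp/\Phi\le1$ and $|\nabla(\vp/\Phi)|\le|\nabla\vp|/\vp$. It remains to apply A1 to these two functions.
\end{proof}

Let $\Psi\in\Wo(\Om)$, and let $Y$ be a field such that the components of $\vp Y$ are in $\Wo(\Om)$. By (\ref{hardy}), the function $\dvr(\Psi\Phi Y)$ is integrable over $\Om$ and depends continuously on $\Psi$. By the density of $C_0^\infty(\Om)$ its integral vanishes. Therefore,
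\begin{equation}\label{flux}
\int_{\Ot}\dvr(\Psi\Phi Y)\,dx=-\int_\theta\big(\Phi Y\cdot\nabla\Psi+\Psi\nabla\vp\cdot Y+\Psi\Phi\dvr Y\big)\,dx.
\end{equation}

\begin{lemma}\label{lm:exp}
Let $f\in L_2(\Om)$, $U=\vp^{-1}R_0f$, and let $e\in\fV$ be the difference of the solution of (\ref{pert}) and $Uw$. Then
\begin{equation}\label{err}
\hf[e]\le C[z]\,\|f\|^2.
\end{equation}
The operator $T:=zR_0$ is bounded and
\begin{equation}\label{exp}
\|R-R_0+T+T^*\|\le C[z].
\end{equation}
\end{lemma}

\begin{proof}
The operator $T$ is bounded because $|Tf|\le|U|$. Let $Y=A\nabla U$ and let $v=\tilde v\in\fV$. By (\ref{pert}), (\ref{id2}) and (\ref{eqU}),
\begin{align*}
-\hf(e,v)&=\int_{\Ot}\big(Y\cdot(w\nabla v-v\nabla w)+2v\nabla\vp\cdot Y+\vp v\dvr Y\big)\,dx\\
&=\int_{\Ot}\dvr\big((2\vp-w)vY\big)\,dx-\int_{\Ot}\big(2z\vp Y\cdot\nabla v+zv\,\vp\dvr Y\big)\,dx.
\end{align*}
By (\ref{regU}) and (\ref{zpsi}) with $\psi=\vp Y$ and $\psi=v$, the modulus of the last integral is at most $CM^{1/2}\|f\|\hf[v]^{1/2}$.

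By Lemma~\ref{lm:sup}, $(2\vp-w)v=\Psi\Phi$ in $\Ot$ for some $\Psi\in\Wo(\Om)$ with $\|\Psi\|_{W_2^1(\Om)}^2\le C\hf[v]$. By (\ref{flux}), the modulus of the first integral is at most
\begin{equation*}
\|\Phi Y\|_{L_2(\theta)}\|\nabla\Psi\|+\|\Phi\vp^{-1}\Psi\|_{L_2(\theta)}\big(\|\nabla\vp\cdot Y\|+\|\vp\dvr Y\|\big)\le CM^{\frac12}\|f\|\hf[v]^{\frac12},
\end{equation*}
where we used (\ref{zpsi}) with $\psi=\vp Y$ and $\psi=\Psi$. Hence $\hf[e]\le CM\|f\|^2$.

The definitions of the two solutions give
\begin{equation*}
(Rf,f)=2(f,Uw)-\hf[Uw]+\hf[e],\qquad(R_0f,f)=2(f,U\vp)-\hf_0[U\vp].
\end{equation*}
We subtract these identities and use (\ref{id1}) for $w=(1-z)\vp$ and for $\vp$:
\begin{equation*}
((R-R_0)f,f)+2(Tf,f)=\hf[e]+\int_\Om z\vp U^2\,dx+\int_\Om(2z-z^2)\vp^2A\nabla U\cdot\nabla U\,dx.
\end{equation*}
By (\ref{fp2}), (\ref{fp1}), (\ref{zpsi}) and (\ref{regU}), the modulus of the right hand side is at most $CM\|f\|^2$. The operator in (\ref{exp}) is self-adjoint, so its norm is at most $CM$. Letting $M\to[z]$, we complete the proof.
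\end{proof}

By Lemmata~\ref{lm:hom} and~\ref{lm:mor}, $[z]\le C\|T\|$ and $\|T\|\asymp\|z\|_{\fM}$. Thus (\ref{err}) yields (\ref{energy}), and (\ref{exp}) yields $\delta\le C\|z\|_{\fM}$.

\section{Sharpness of estimates}

In this section we prove the lower bound in (\ref{main}) and finish the proof of Theorem~\ref{th1}. The first lemma bounds the remainder in (\ref{exp}) by $\delta$.

\begin{lemma}\label{lm:low}
The inequality $[z]\le C\delta$ holds.
\end{lemma}

\begin{proof}
We let $M:=[z]$ and may assume that $M>\delta$. We have to bound $\tau:=\delta/M<1$ from below. Since $Rf=0$ in $\theta$, Lemma~\ref{lm:mor} gives
\begin{equation}\label{theta}
\|\one_\theta R_0\|\le\delta,\qquad[\one_\theta]\le C\delta.
\end{equation}

\emph{Step 1: small scales.} By Lemma~\ref{lm:sup}, $|z\vp|\le C\Phi$. Hence
\begin{equation}\label{small}
\frac{r^2}{m(x,r)}\|z\vp\|_{L_2(B_r(x))}\le C(r^2+rM^{\frac12})\le\frac M2\qquad\text{for }r\le c_1M^{\frac12},
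\end{equation}
if the constant $c_1$ is small. As $M\le C$, we may also assume that $c_1M^{1/2}\le1$.

\emph{Step 2: a weak estimate on large scales.} Let $x\in\Om$, $c_1M^{1/2}\le r\le1$ and $m:=m(x,r)$. We claim that for each $u\in\fD$ with compact support in $B_r(x)$
\begin{equation}\label{weak}
|(z\vp,H_0u)|\le C\tau^{\frac13}Mr^{-2}m\|H_0u\|.
\end{equation}
Let $f:=H_0u$, let $v\in\fV$ be the corresponding solution of (\ref{pert}), and let $\chi\in C_0^\infty(B_{2r}(x))$ be a standard cut-off function equal to $1$ in $B_r(x)$. We denote
\begin{equation*}
Y:=A\nabla\chi,\qquad g:=\one_{\Ot}\big(\chi-2Y\cdot\nabla w-w\dvr Y\big).
\end{equation*}
In $B_{3r}(x)$ we have $w\le C\Phi\le C(\vr(x)+r)$. So (\ref{id1}) gives $\|\nabla w\|_{L_2(\Ot\cap B_{2r}(x))}\le Cr^{-1}m$, and $\|g\|\le Cr^{-2}m$. The function $f$ is supported in $B_r(x)$. By (\ref{id2}),
\begin{equation*}
(\vp,f)=\hf_0(\chi\vp,u)=\int_\Om u\,dx,\qquad (w,f)=\hf(\chi w,v)=(g,Rf)+\int_{\Ot}\dvr(wvY)\,dx.
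\end{equation*}
Next, $(g,R_0f)=\int_{\Ot}u\,dx$. The supports of $u$ and $Y$ are disjoint, so $vY=eY$ in $\Ot$ with $e$ from Lemma~\ref{lm:exp}. Consequently,
\begin{equation}\label{three}
(z\vp,f)=\int_\theta u\,dx-(g,(R-R_0)f)-\int_{\Ot}\dvr(weY)\,dx.
\end{equation}
By (\ref{theta}) and the inequality $r^{d/2}\le r^{-1}m$, the moduli of the first two terms are at most $C\delta r^{-2}m\|f\|$.

By Lemma~\ref{lm:sup} and (\ref{err}), $we=\Psi\Phi$ in $\Ot$, where $\Psi\in\Wo(\Om)$ and $\|\Psi\|_{W_2^1(\Om)}\le CM^{1/2}\|f\|$. By (\ref{flux}), the modulus of the last term in (\ref{three}) is at most
\begin{equation*}
\|\Phi Y\|_{L_2(\theta)}\|\nabla\Psi\|+\|\Psi\|_{L_2(\theta)}\|\dvr(\Phi Y)\|.
\end{equation*}
Here $\|\dvr(\Phi Y)\|\le Cr^{-2}m$ by (\ref{gradphi}), and $\|\Psi\|_{L_2(\theta)}\le C(\delta M)^{1/2}\|f\|=C\tau^{1/2}M\|f\|$ by (\ref{fp1}), (\ref{theta}). Finally, (\ref{theta}), (\ref{meas}) and the inequality $M\le Cr^2$ give
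\begin{equation*}
\|\Phi Y\|_{L_2(\theta)}\le Cr^{-1}\Big(\delta r^{-2}m+M^{\frac12}r^{\frac d2}(\delta r^{-2})^{\frac13}\Big)\le C\tau^{\frac13}M^{\frac12}r^{-2}m;
\end{equation*}
here we cover $B_{2r}(x)\cap\Om$ by a bounded number of balls of radius $r$. This proves (\ref{weak}).

\emph{Step 3: approximation by local solutions.} For the same $x$ and $r$, let $y_r$ be the projection of $z\vp$ in $L_2(B_r(x)\cap\Om)$ onto the orthogonal complement of all functions $H_0u$ from Step~2. By (\ref{weak}),
\begin{equation}\label{appr}
\|z\vp-y_r\|_{L_2(B_r(x))}\le C\tau^{\frac13}Mr^{-2}m(x,r).
\end{equation}
For $\eta\in C_0^\infty(B_r(x))$ and all $u\in\fD$, identity (\ref{comm}) gives
\begin{equation*}
(\eta y_r,H_0u)=(y_r,2A\nabla\eta\cdot\nabla u+u\dvr A\nabla\eta).
\end{equation*}
The right hand side is a bounded functional of $u\in\Wo(\Om)$, so it equals $\hf_0(y,u)=(y,H_0u)$ for some $y\in\Wo(\Om)$. Hence $\eta y_r=y\in\Wo(\Om)$. Since $\fD$ is dense in $\Wo(\Om)$, the orthogonality now means that $y_r$ is a local solution in $B_r(x)$.

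For $r=1$ estimate (\ref{appr}) also holds with $y_1$ replaced by zero. Indeed, let $h\in L_2(\Om)$ be supported in $B_1(x)$, let $u:=R_0h$, and let $\sum\eta_k=1$ be a standard partition of unity subordinate to balls of radius $1/2$. The usual energy estimate with an exponential weight gives $\|u\|_{W_2^1(B_1(x'))}\le Ce^{-c|x-x'|}\|h\|$. By (\ref{comm}), $\sum_k\|H_0(\eta_ku)\|\le C\|h\|$. We have $h=\sum_kH_0(\eta_ku)$, and (\ref{weak}) with $r=1$, applied to each term, gives $|(z\vp,h)|\le C\tau^{1/3}M\|h\|$. From now on $y_1:=0$.

\emph{Step 4: summation over scales.} Let $r_j:=\min\{2^jr,1\}$. In $B_r(x)$ we have the finite sum
\begin{equation*}
z\vp=(z\vp-y_{r})+\sum_{j:\,r_j<1}(y_{r_j}-y_{r_{j+1}}).
\end{equation*}
Each difference $y_{r_j}-y_{r_{j+1}}$ is a local solution in $B_{r_j}(x)$. By (\ref{appr}) and (\ref{loc}), its norm in $L_2(B_r(x))$ is at most $C\tau^{1/3}Mr_j^{-2}m(x,r)$. Summing over $j$, we get
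\begin{equation*}
\frac{r^2}{m(x,r)}\|z\vp\|_{L_2(B_r(x))}\le C\tau^{\frac13}M\qquad\text{for }c_1M^{\frac12}\le r\le1.
\end{equation*}
Together with (\ref{small}) this gives $M\le\max\{M/2,C\tau^{1/3}M\}$. Thus $\tau\ge c$.
\end{proof}

By (\ref{exp}) and Lemma~\ref{lm:low} we have $\|T+T^*\|\le C\delta$. The function $z$ may change sign, so we still have to exclude a cancellation between $T$ and $T^*$. We do this by a convexity argument of Picone type, of the kind used in proofs of Hardy and Rellich inequalities.

\begin{lemma}\label{lm:anti}
For each real $\zeta\in L_\infty(\Om)$ we have $\|\zeta R_0\|\le\|\zeta R_0+R_0\zeta\|$.
\end{lemma}

\begin{proof}
Let $0\le g\in L_2(\Om)$, $g\ne0$, and $f:=R_0g$. We first show that
\begin{equation}\label{pos}
(\zeta R_0f,R_0\zeta f)\ge0.
\end{equation}
We let $u:=R_0f$ and $y:=R_0(\zeta u)$. By the weak Harnack inequality, $u>0$ almost everywhere. For $j\in\mathbb N$ we define pointwise
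\begin{equation*}
\Theta:=\max_{|t|\le j}(2ty-t^2u),\qquad0\le\Theta\le2j|y|.
\end{equation*}
The maximum is attained at $t_j:=\max\{-j,\min\{j,y/u\}\}$.

For $s>0$ the operator $P:=(1+sH_0)^{-1}$ preserves positivity, and $1-P=sPH_0$ on $\fD$. Almost everywhere we have $P\Theta\ge2tPy-t^2Pu$ for all rational $t\in[-j,j]$. By continuity in $t$, the same holds with the function $t_j$ in place of $t$. Therefore,
\begin{equation*}
(1-P)\Theta\le2t_j(1-P)y-t_j^2(1-P)u=s\big(2t_jP(\zeta u)-t_j^2Pf\big)\le2st_jP(\zeta u).
\end{equation*}
We multiply this by $f\ge0$ and integrate:
\begin{equation*}
0\le s(Pg,\Theta)=(f,(1-P)\Theta)\le2s(t_jf,P(\zeta u)).
\end{equation*}
Dividing by $s$ and letting $s\to0$, we get $(\zeta f,t_ju)\ge0$. Since $|t_ju|\le|y|$ and $t_ju\to y$ as $j\to\infty$, we arrive at $(\zeta f,y)\ge0$, which is (\ref{pos}).

Let $L:=\zeta R_0\ne0$. By (\ref{pos}), $\|Lf\|\le\|(L+L^*)f\|$ for all $f$ of the above form. It remains to check that such $f$ suffice for computing $\|L\|$. As $R_0$ preserves positivity, there are $f_0\ge0$ with $\|f_0\|=1$ for which $\|Lf_0\|$ is arbitrarily close to $\|L\|$. The function $f:=L^*Lf_0=R_0(\zeta^2R_0f_0)$ has the required form. The inequalities $\|Lf_0\|^2\le\|f\|$ and $\|f\|^2\le\|Lf\|\|Lf_0\|$ give $\|Lf\|\ge\|Lf_0\|\|f\|$, and this completes the proof.
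\end{proof}

Let $z_j$ be the truncation of $z$ at the levels $\pm j$. Since $|z|\le1/\vp$, estimate (\ref{regU}) gives, for large $j$,
\begin{equation*}
\|(z-z_j)R_0f\|\le\|U\|_{L_2(\{\vp<1/j\})}\le Cj^{-\frac12}\|U\|_{W_2^1(\Om)}\le Cj^{-\frac12}\|f\|.
\end{equation*}
Thus Lemma~\ref{lm:anti} with $\zeta=z_j$ implies in the limit that
\begin{equation*}
\|z\|_{\fM}\le C\|T\|\le C\|T+T^*\|\le C\delta.
\end{equation*}
This proves (\ref{main}).

The left inequality in (\ref{Lq}) is contained in Lemma~\ref{lm:low}. The right one follows from (\ref{main}), the identity $Tf=(\vp-w)U$, estimate (\ref{regU}) and the Sobolev embedding on unit balls. If $\Om=\R^d$ and $d\le3$, then $\vp\asymp1$, and the embedding $W_2^2\subset L_\infty$ on unit balls gives $\|z\|_{\fM}\le C\sup_x\|w-\vp\|_{L_2(B_1(x))}$. Theorem~\ref{th1} is proved.

\section{Estimates in terms of capacities}

In this section we prove Theorem~\ref{th2}. From now on A3 holds. Lemma~\ref{lm:mor} with $V=0$ gives
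\begin{equation}\label{fp}
\int|\zeta|\psi^2\,dx\le C\|\zeta\|_{\fM}\|\psi\|_{W_2^1(\R^d)}^2.
\end{equation}
By $G_\ell$ we denote the decaying fundamental solution of $-\Delta+\ell^{-2}$.

Let $Q_0:=(1-\ell^2\Delta)^{-1}$, and let $Q$ be the same operator for the Dirichlet Laplacian in $\Ot$. They act on bounded functions, $0\le Qh\le Q_0h$ for $h\ge0$, and $p_\ell=(Q_0-Q)1$. Since $\vp\ge c$,
\begin{equation*}
cp_\ell\le(Q_0-Q)\vp=(Q_0\vp-\vp)+(\vp-w)+(w-Qw)+Q(w-\vp).
\end{equation*}
Here $Q_0\vp-\vp=\ell^2Q_0\Delta\vp$ and $w-Qw=\ell^2Q(1-w)$, and $\Delta\vp$ is bounded. Hence
\begin{equation*}
p_\ell\le C\big(\ell^2+|z|+Q_0|z|\big).
\end{equation*}
The operator $Q_0$ is the convolution with a probability density, so it does not increase the norm in $\fM$. Now (\ref{dens1}) follows from (\ref{main}).

Assume that $\|V_\ell\|_{\fM}\le b$, and let $R_\ell:=(-\Delta+1+V_\ell)^{-1}$, $u:=R_\ell f$. In the proof of (\ref{dens2}) the constants depend on $b$. Since $|u|\le G_1*|f|$, we have $\|V_\ell u\|\le C\|f\|$. Thus $R_\ell$, like $R_0$, is an isomorphism of $L_2(\R^d)$ onto $W_2^2(\R^d)$ with uniform bounds. The identity $((R_0-R_\ell)f,g)=((V_\ell-V)R_\ell f,R_0g)$ then gives
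\begin{equation*}
\|R_\ell-R_0\|\asymp\|V_\ell-V\|_{\fN}.
\end{equation*}
So (\ref{dens2}) will follow once we show that $\|R-R_\ell\|\le C\ell^2$.

We write $p:=p_\ell$. The function $\hat w:=1-p$ solves the Dirichlet problem for $-\Delta+1$ in $\Ot$ with the bounded right hand side $V_\ell+\hat w$. Identities (\ref{id1}), (\ref{id2}) hold for $\hat w$, with the same proof, if the first term in each integrand is multiplied by $V_\ell+\hat w$. For $e:=Rf-\hat wu$ and $v\in C_0^\infty(\Ot)$ they give
\begin{equation*}
\hf(e,v)=\int\big(puv+p\nabla u\cdot\nabla v-v\nabla u\cdot\nabla p\big)\,dx=\int p\,(uv+2\nabla u\cdot\nabla v+v\Delta u)\,dx.
\end{equation*}
We have $p^2\le p$ and $\|p\|_{\fM}\le b\ell^2$, so (\ref{fp}) yields $\hf[e]\le C\ell^2\|f\|^2$. As in Lemma~\ref{lm:exp},
\begin{equation*}
((R-R_\ell)f,f)=\hf[e]-2(pu,f)+\int(2p-p^2)(|\nabla u|^2+u^2)\,dx+\ell^2\|V_\ell u\|^2.
\end{equation*}
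The modulus of each term is at most $C\ell^2\|f\|^2$. This proves (\ref{dens2}). Criterion (\ref{crit}) follows from (\ref{dens1}) and (\ref{dens2}).

Let now $V=0$ and let $s$ be the supremum in (\ref{disap}). If $K\subseteq\theta$ is compact, $u\in C_0^\infty(\R^d)$, $u\ge1$ on $K$ and $f:=(1-\Delta)u$, then $u-Rf\ge1$ quasi-everywhere on $K$. The function $Rf$ is the orthogonal projection of $u$ onto $\Wo(\Ot)$ in $W_2^1(\R^d)$, and hence
\begin{equation*}
\capa_1K\le\|u-Rf\|_{W_2^1(\R^d)}^2=(f,u-Rf)\le\delta\|f\|^2.
\end{equation*}
Minimizing over $u$, we get $s\le C\delta$.

For the converse we use the following result, which combines Maz'ya's capacitary criterion for the trace inequality \cite{Maz} with a theorem of Maz'ya and Verbitsky \cite{MV1}: if $\gamma$ is a nonnegative measure and $\gamma(K)\le s\capa_2K$ for all compact sets $K$, then $\|G_1*\gamma\|_{\fM}\le Cs$. In our case $\vp=1$ and $z=p_1=G_1*\gamma$, where $\gamma$ is the equilibrium measure of $\theta$. It is carried by $\theta$ and its potential is at most $1$. Hence $\gamma(K)\le\capa_1(K\cap\theta)\le s\capa_2K$, and (\ref{main}) gives $\delta\le Cs$. Theorem~\ref{th2} is proved.

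\section{Separated and random cavities}

In this section we prove Theorems~\ref{th3} and~\ref{th4}. Let $d\ge3$. We shall use three elementary inequalities:
\begin{gather}
\|\zeta\|_{\fN}+\|\Delta\zeta\|_{\fN}\le C\|\zeta\|_{\fM},\qquad
\|\zeta\|_{\fM}^2=\|\zeta^2\|_{\fN}\le C\|G_1*G_1*\zeta^2\|_{L_\infty},\label{mult1}\\
\|\xi\|_{\fN}\le C\sup\big\{|\langle\xi,F\rangle|:\ F\in C_0^\infty(\R^d),\ \|F\|_{W_1^1}\le1\big\}.\label{mult2}
\end{gather}
The first follows from $\Delta(uv)=u\Delta v+v\Delta u+2\nabla u\cdot\nabla v$ and (\ref{fp}). The second is the Schur test for the operator $|\zeta|(1-\Delta)^{-2}|\zeta|$. The third is obtained by taking $F=uv$.

Let $\theta$ be a locally finite union of compact sets $\omega_k\subseteq\overline{B_a(x_k)}$ and let $2a\le\ell\le1$. We denote by $p^k=G_\ell*\gamma_k$ the equilibrium potential of the single set $\omega_k$ for $-\Delta+\ell^{-2}$, and by $|\gamma_k|$ the mass of $\gamma_k$. We let
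\begin{equation*}
S:=\sum_kp^k,\qquad\Lambda_\ell(x):=\min\big\{1,(a/|x|)^{d-2}\big\}e^{-\frac{|x|}{2\ell}},\qquad \Lambda^k:=\Lambda_\ell(\,\cdot-x_k),\qquad I_\ell:=\int\Lambda_\ell(x)|x|^{2-d}\,dx.
\end{equation*}
We have $|\gamma_k|\le Ca^{d-2}$ and $G_\ell(x)\le C|x|^{2-d}e^{-|x|/(2\ell)}$, while $G_\ell(x)\ge c|x|^{2-d}$ for $|x|\le3\ell$. Direct calculations give
\begin{gather}
I_\ell\le Ca\ell\ \ (d=3),\qquad I_\ell\le Ca^2\ln(\ell/a)\ \ (d=4),\qquad I_\ell\le Ca^2\ \ (d\ge5),\label{I}\\
p^k\le C\Lambda^k,\qquad\int\Lambda_\ell\,dx\le Ca^{d-2}\ell^2,\qquad\int\Lambda_\ell^2\,dx\le a^{d-2}I_\ell,\qquad G_1*\Lambda_\ell\le CI_\ell.\label{Lam}
\end{gather}
Let $N^k$ be the Newtonian equilibrium potential of $\omega_k$; then $N^k(x)\le(a/|x-x_k|)^{d-2}$. Testing the equation for $p^k$ with $N^k$, we find
\begin{equation}\label{mass}
0\le|\gamma_k|-\capa\omega_k=\ell^{-2}\int p^kN^k\,dx\le Ca^{d-2}\ell^{-2}I_\ell.
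\end{equation}

\begin{lemma}\label{lm:sum}
Let $s_k:=\sup_{\omega_k}\sum_{j\ne k}p^j$. Then
\begin{equation}\label{super}
0\le S-p_\ell\le\sum_ks_kp^k.
\end{equation}
If the balls $B_\ell(x_k)$, $k\in J$, are disjoint and their centers lie in a fixed ball, then
\begin{equation}\label{below}
\sum_{k\in J}(\capa\omega_k)^2\int_{2a}^\ell r^{3-d}\,dr\le C(\delta+\ell^2)^2.
\end{equation}
\end{lemma}

\begin{proof}
The equilibrium potential is monotone and subadditive with respect to the set, so $p^k\le p_\ell\le S$. Each finite partial sum of $\sum_k(1-s_k)_+p^k$ is the potential of a measure carried by the sets $\omega_k$ with $s_k<1$. On such a set the sum is at most $(1-s_k)+s_k=1$. By the domination principle it does not exceed $p_\ell$, and (\ref{super}) follows.

For $2a\le|x-x_k|\le\ell$ we have $p_\ell\ge p^k\ge c|x-x_k|^{2-d}\capa\omega_k$. By (\ref{dens1}), the $L_2$-norm of $p_\ell$ over a fixed ball is at most $C\|p_\ell\|_{\fM}\le C(\delta+\ell^2)$. This gives (\ref{below}).
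\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
We choose $\ell^2:=\sigma(\e)$. For small $\e$ we have $2a\le\e\le\ell\le1$, $a\le C\ell^2$ and, by (\ref{I}), $I_\ell\le C\ell^4$. Since the points $x_k$ are separated and $a^{d-2}\asymp\e^d$, comparing sums with integrals and using (\ref{Lam}) we get
\begin{equation*}
\sum_{k:\,|x-x_k|\ge\e}\Lambda^k(x)\le C\e^{-d}\int\Lambda_\ell\,dx\le C\ell^2,\qquad
G_1*\sum_k(\Lambda^k)^2\one_{B_\e(x_k)}\le CI_\ell+C\e^{-d}\int\Lambda_\ell^2\,dx\le C\ell^4.
\end{equation*}
In the second estimate the term $CI_\ell$ accounts for the boundedly many $k$ with $|x-x_k|\le2\e$. Hence $s_k\le C\ell^2$ and, by (\ref{mult1}), $\|S\|_{\fM}\le C\ell^2$. By (\ref{super}),
\begin{equation}\label{s1}
\|V_\ell\|_{\fM}\le C,\qquad\|V_\ell-\ell^{-2}S\|_{\fN}\le C\|S\|_{\fM}\le C\ell^2.
\end{equation}

Let $b_\e:=\one_{B_\e(0)}/\mes B_\e(0)$, and let $h_\e$ be the difference of the Newtonian potentials of the unit mass at the origin and of $b_\e$. It vanishes outside $B_\e(0)$, and $0\le h_\e\le CG_\ell$. We have $\ell^{-2}p^k=\gamma_k+\Delta p^k$ and $\gamma_k=b_\e*\gamma_k-\Delta(h_\e*\gamma_k)$, so
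\begin{equation*}
\ell^{-2}S-\beta_\e=\Delta\Big(S-\sum_kh_\e*\gamma_k\Big)+\sum_k\big(b_\e*\gamma_k-b_\e(\,\cdot-x_k)\capa\omega_k\big).
\end{equation*}
The modulus of the function under the Laplacian is at most $CS$. By (\ref{mult1}), the first term is $O(\ell^2)$ in $\fN$. The measure $\gamma_k$ is carried by $\overline{B_a(x_k)}$. Hence, by (\ref{mass}), the action of the $k$th term of the last sum on a function $F$ is at most $C(a+\ell^2)\|F\|_{W_1^1(B_{2\e}(x_k))}$. By (\ref{mult2}), this sum is also $O(\ell^2)$ in $\fN$. Together with (\ref{s1}) and (\ref{dens2}) this gives
\begin{equation}\label{s2}
\delta+\sigma(\e)\asymp\|\beta_\e-V\|_{\fN}+\sigma(\e).
\end{equation}

It remains to prove that $\delta\ge c\sigma(\e)$. We fix $u\in C_0^\infty(\R^d)$ with $\int Vu^2\,dx=2$. If $\int\beta_\e u^2\,dx\le1$, then $\|\beta_\e-V\|_{\fN}\ge c$, and the claim follows from (\ref{s2}) for small $\e$. Otherwise $\sum_{k\in J}\capa\omega_k\ge c$, where $J$ labels the points $x_k$ in a fixed ball. There are at most $C\e^{-d}$ such points, so $\sum_{k\in J}(\capa\omega_k)^2\ge c\e^d$. We now apply (\ref{below}) with $\ell=t\e$, where $t\in(0,1)$ is fixed. For small $\e$ we get
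\begin{equation*}
ct^{\frac12}\sigma(\e)\le\delta+t^2\e^2\le\delta+t^2\sigma(\e),
\end{equation*}
with $c$ independent of $t$. Choosing $t$ small enough, we complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
Now $a^{d-2}=1/n$, and $p^k$, $\gamma_k$ are the translates by $x_k$ of the potential $p^0$ and the measure $\gamma_0$ of the set $a\omega$. By (\ref{Lam}), for all $x$ and all $\ell\in[2a,1]$,
\begin{equation}\label{r0}
n\,\E\Lambda^k(x)\le C\ell^2,\qquad s_k\le C\sum_{j\ne k}\Lambda_\ell(x_k-x_j).
\end{equation}

\emph{Upper bound.} We choose $\ell^2:=\sigma_n$. For large $n$ we have $a\le\ell^2$ and, by (\ref{I}), $I_\ell\le I_1\le C\ell^4$. By (\ref{super}) and (\ref{r0}),
\begin{equation*}
S^2+(S-p_\ell)\le C\xi,\qquad\xi:=\sum_k(\Lambda^k)^2+\sum_k\sum_{j\ne k}\Lambda^k\big(\Lambda^j+\Lambda_\ell(x_k-x_j)\big).
\end{equation*}
By (\ref{Lam}) and (\ref{r0}), $\E\xi\le C\ell^4$ pointwise and $\int\E\xi\,dx\le C\ell^4$.

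For a fixed $x$, the random variable $W:=(G_1*\xi)(x)$ is a sum of nonnegative terms. Each of them depends on at most two of the points and is at most $CI_\ell$. We condition on any $2d$ or fewer of the points. The terms depending only on these points contribute at most $CI_\ell$ to the conditional expectation of $W$. By (\ref{r0}), the terms depending on one of them and on one other point contribute at most $C\ell^2I_\ell$. The remaining terms contribute at most $\E W\le C\ell^4$. So the conditional expectation is at most $C\ell^4$. Expanding $W^{i-1}$ into products of terms, we find $\E W^i\le C\ell^4\E W^{i-1}$ for $2\le i\le d$. Integration in $x$ gives $\E\|G_1*\xi\|_{L_d}^d\le C\ell^{4d}$. Since $G_1\in L_{d/(d-1)}$, it follows from (\ref{mult1}) that
\begin{equation}\label{r1}
\E\big(\|S\|_{\fM}^2+\|S-p_\ell\|_{\fN}\big)\le C\ell^4.
\end{equation}

Next, let $g_k:=\ell^{-2}G_1*p^k$ and $Z:=\sum_{k=1}^n(g_k-\E g_k)$, so that $\ell^{-2}(S-\E S)=(1-\Delta)Z$. By (\ref{Lam}), $0\le g_k\le C\ell^2$. Moreover, $g_0=Q_0(G_1*\gamma_0)$ and $G_1*\gamma_0\le C\Lambda_1$, whence $n\|g_0\|^2\le CI_1\le C\ell^4$. Thus the function $\sum_k\E g_k^2$ and its integral are at most $C\ell^4$. Rosenthal's inequality for sums of independent variables \cite{Ros} gives
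\begin{equation*}
\E|Z|^d\le C\Big(\sum_k\E g_k^2\Big)^{\frac d2}+C\sum_k\E g_k^d\le C\ell^{2(d-2)}\sum_k\E g_k^2,
\end{equation*}
and hence $\E\|Z\|_{L_d}^d\le C\ell^{2d}$. By the Sobolev embedding, $\|Z\|_{\fM}\le C\|Z\|_{L_d}$. Therefore, by (\ref{mult1}),
\begin{equation}\label{r2}
\E\|\ell^{-2}(S-\E S)\|_{\fN}\le C\ell^2.
\end{equation}

Finally, $\ell^{-2}\E S-V=\Delta\E S+(n\gamma_0*\varsigma-V)$. Here $0\le\E S\le C\ell^2$, and by (\ref{mass}) the action of the last bracket on a function $F$ is at most $C(a+\ell^2)\|F\|_{W_1^1}$. So $\|\ell^{-2}\E S-V\|_{\fN}\le C\ell^2$ by (\ref{mult1}), (\ref{mult2}). Together with (\ref{r1}), (\ref{r2}) this gives
\begin{equation*}
\E\|V_\ell\|_{\fM}\le C,\qquad\E\|V_\ell-V\|_{\fN}\le C\ell^2.
\end{equation*}
The upper bound follows from the Markov inequality and (\ref{dens2}).

\emph{Lower bound for $d\ge4$.} We choose $\ell:=tn^{-1/d}$ with a small fixed $t$. The expected number of points having another point within the distance $2\ell$ is at most $Ct^dn$. Hence, with probability at least $1-Ct^d-o(1)$, at least $n/4$ points have no such neighbour and lie in a fixed large ball. For large $n$, estimate (\ref{below}) then gives $c\sigma_n\le\delta+\ell^2$. Since $n^{-2/d}=o(\sigma_n)$, the lower bound follows.

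\emph{Lower bound for $d=3$.} We choose $\ell^2:=tn^{-1/2}$ with a fixed $t\in(0,1)$; the constants below do not depend on $t$. We fix $F=u^2$, $u\in C_0^\infty(\R^3)$, such that $F(x_1)$ has positive variance. If $\delta\le\ell^2$, then (\ref{dens1}) and (\ref{dens2}) give $|\int(V_\ell-V)F\,dx|\le Ctn^{-1/2}$.

By (\ref{super}), (\ref{Lam}) and (\ref{r0}), the expectation of $\ell^{-2}\int(S-p_\ell)\,dx$ is at most $C\ell^2$. So this quantity is at most $t^{1/2}n^{-1/2}$ outside an event of probability at most $Ct^{1/2}$. Outside this event the inequality $\delta\le\ell^2$ implies
\begin{equation*}
\Big|\frac1n\sum_{k=1}^nF_n(x_k)-\int VF\,dx\Big|\le Ct^{\frac12}n^{-\frac12},\qquad F_n(y):=n\ell^{-2}\int p^0(x)F(x+y)\,dx.
\end{equation*}
By (\ref{mass}), $F_n\to F\capa\omega$ uniformly as $n\to\infty$. By the Berry--Esseen theorem, the probability of the last inequality is at most $Ct^{1/2}+o(1)$. Thus the probability that $\delta\le tn^{-1/2}$ is at most $Ct^{1/2}+o(1)$. Choosing $t$ small, we complete the proof.
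\end{proof}

\end{document}
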